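\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{{\bf 1}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{\LARGE The kinetic limit for topological interactions\\ with finitely many neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles which move freely and, at random times, copy the velocity of one of their $k$ nearest neighbors, with $k$ fixed. We prove propagation of chaos in total variation, for all times, in any dimension and for any initial density, and we identify the limit. It is not the free transport predicted by molecular chaos. The particles gather in microscopic families with a common velocity, and the limit is a new kinetic equation for the distribution of these families. For $k=1$ we also show that a flock at rest is invaded at finite speed, however frequent the jumps are. This gives a counterexample to the diffusion limit obtained formally by Blanchet and Degond.
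\end{abstract}

\section{Introduction}

Two independence properties enter the derivation of a kinetic equation from a particle system. The first, propagation of chaos, says that a few tagged particles become independent when the total number $N$ is large. The second, molecular chaos, says that particles which are about to interact are independent, and it is this property that closes the equation. In Kac's model and in mean-field systems \cite{Kac,Szn} the partner of a particle is a typical particle, and the second property follows from the first. When the interaction has microscopic range the partner is not typical, and molecular chaos needs a separate proof, as in Lanford's theorem \cite{Lan}.

Observations of starling flocks \cite{Ball} indicate that a bird reacts to its six or seven closest neighbors, whatever their distance. Such interactions, ruled by the proximity rank, are called topological; see \cite{GC} for simulations and \cite{CWI} for a kinetic theory based on molecular chaos. Blanchet and Degond \cite{BD1} introduced a jump process in which a particle copies the velocity of a leader chosen by rank. Degond and Pulvirenti \cite{DP} proved propagation of chaos for this process when the weight is an analytic function of the normalized rank. Degond, Pulvirenti and Rossi \cite{DPR} then treated Lipschitz weights, with rate $N^{-1/2}$. A deterministic counterpart is studied in \cite{Has,BCR,BPR}. In all these limits a particle interacts with a positive fraction of the population. The regime suggested by the observations, with a fixed number $k$ of neighbors, was considered in \cite{BD2}. Assuming that the $N$-particle law factorizes, the authors found free transport for jump rates of order one, and a nonlinear diffusion equation for rates of order $N^{2/d}$. The validity of their derivation is mentioned as an open question in \cite{DPR}.

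Here we determine the limit of the model of \cite{BD2} for every fixed jump rate, and we show that both predictions can fail. Theorem 1 states that chaos propagates, globally in time and for any initial density. The limit is described by Eq.~\eqref{kin} below, whose unknown is the distribution of the microscopic families of particles sharing a velocity. Theorem 2 shows that these families have a macroscopic effect. When the nearest neighbor has positive weight, the one-particle distribution does not in general follow free transport, and it obeys no autonomous evolution at all. Theorem 3 concerns $k=1$ and arbitrary jump rates. It gives a finite speed of propagation into a region at rest, which is incompatible with the diffusion equation.

The methods of \cite{DP,DPR} do not apply, because the rank is no longer averaged by a law of large numbers. A jump depends on a few particles at distance $N^{-1/d}$, so we must know the statistics of the system on that scale. These statistics are not those of independent particles. After a jump, follower and leader travel side by side for a macroscopic time, and they have a positive probability of interacting again.

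Our proof combines a stability estimate with a consistency estimate, a general scheme used for mean-field limits in \cite{MMW}. We measure the distance between two systems by the number of particles in which they differ, as in \cite{DPR}; for point processes this is a distance used in Poisson approximation \cite{DST}. Stability, uniformly in $N$, follows from Stone's geometric lemma \cite{Sto} of nearest-neighbor statistics. For consistency we show that a Poisson gas of families remains such a gas after a time $h$, except for $o(h)N$ particles. The reason is that during this time each family crosses a diverging number of independent environments. Theorem 3 rests on a quantitative form of the absence of descending chains in a Poisson process \cite{HM,DL}.

\section{The model}

Fix $d\ge1$, $k\ge 1$, a rate $\la>0$ and weights $p_1,\dots,p_k\ge0$ of sum one. We set $p_r=0$ for $r>k$. Particle $i$ has position $x_i\in\R^d$, velocity $v_i\in\R^d$ and its own Poisson clock of rate $\la$. The motion is free between rings. When the clock of $i$ rings, a rank $r$ is drawn with probability $p_r$, and $i$ takes the velocity of its $r$-th nearest neighbor, called the leader. If there is no such particle nothing happens. Let $R(i,j)$ be the rank of $j$ seen from $i$, and let $Z^{i,j}$ be the configuration $Z$ with $v_i$ replaced by $v_j$. The generator is
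\[
\mathcal L_N\Phi(Z)=\sum_i v_i\cdot\nabla_{x_i}\Phi(Z)+\la\sum_i\sum_{j\ne i}p_{R(i,j)}\big[\Phi(Z^{i,j})-\Phi(Z)\big].
\]
We denote by $W^N(t)$ the law of the process and by $f^N_j(t)$ its $j$-particle marginal. Initially $W^N(0)=f_0^{\otimes N}$, where $f_0$ is any probability density on $\R^{2d}$. Throughout the paper
\[
\eps=N^{-1/d}.
\]
The rule involves neither the labels nor $N$. It therefore defines a Markov semigroup $P_t$ on the finite subsets of $\R^{2d}$, and we also regard $W^N(t)$ as the law of such a subset.

Ties between distances can be ignored. Indeed, in all our initial laws the positions are absolutely continuous given the velocities. Given also the ring times, the positions at a later time are obtained from the initial ones by one of finitely many translations, so they remain absolutely continuous.

We shall often use the following fact from \cite{Sto}.

\stat{Lemma 1}{There is $\kappa=\kappa(d,k)$ such that, in any locally finite subset of $\R^d$, each point is among the $k$ nearest neighbors of at most $\kappa$ other points.}

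\pf Cover $\R^d$ by finitely many cones of positive volume, with apex at the given point $z$ and angular diameter less than $\pi/3$. If $y,y'$ lie in the same cone and $0<|y'-z|\le|y-z|$, then $|y-y'|<|y-z|$. Hence in each cone only the $k$ points closest to $z$ can have $z$ among their $k$ nearest neighbors. \qed

We also use standard properties of Poisson processes \cite[Chapters 3--5]{LP}: superposition, marking, mapping, and Mecke's formula
\[
\E\sum_{a\in\Omega}\Phi(a,\Omega)=\int\nu(da)\,\E\,\Phi(a,\Omega\cup a),\qquad \Phi\ge0,
\]
for a Poisson process $\Omega$ of intensity $\nu$, together with its iterates. By superposition, Poisson processes of intensities $\nu$ and $\nu'$ can be coupled so that their symmetric difference has intensity $|\nu-\nu'|$.

\section{Kinetic description}

We first explain which equation should be expected. Call a \emph{family} the set of all particles with a given velocity. At time zero each family has one member. A family moves rigidly with constant velocity, loses members, and recruits new ones at distance $O(\eps)$. We describe it by a triple $a=(x,v,\xi)$, where $\xi$ is a finite, possibly empty, subset of $\R^d$. The triple stands for the particles $(x+\eps\eta,v)$, $\eta\in\xi$. Two families stay close only for a time $O(\eps)$, so they should be independent when they meet. The correlations inside a family, on the other hand, must be retained.

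Let $|\xi|$ be the cardinality of $\xi$. We integrate over finite sets by
\[
\int\varphi(\xi)\,d\xi=\varphi(\emptyset)+\sum_{n\ge1}\frac1{n!}\int\varphi(\{\eta_1,\dots,\eta_n\})\,d\eta_1\cdots d\eta_n ,
\]
so that $\int\sum_{\eta\in\xi}\varphi(\eta,\xi\setminus\eta)\,d\xi=\iint\varphi(\eta,\xi)\,d\eta\, d\xi$. For functions of $a$ we put
\[
\|F\|_m=\int(1+|\xi|)^m|F(a)|\,da,\qquad (S(t)F)(x,v,\xi)=F(x-vt,v,\xi).
\]
We use the same symbol $S(t)$ for functions of $(x,v)$. A density of families $F\ge0$ with $\|F\|_1<\infty$ determines
\[
f_F(x,v)=\int|\xi|F\,d\xi,\qquad \rho_F(x)=\int f_F\,dv,\qquad \bar F(x,\xi)=\int F\,dv .
\]

On the scale $\eps$, the surroundings of the point $x$ should look like the following random set $\Pi=\Pi_F(x)$. Take a Poisson process of pairs $(y,\zeta)$ with intensity $\bar F(x,\zeta)\,dy\,d\zeta$, and let $\Pi$ be the union of the families $y+\zeta$. This is a stationary point process of density $\rho_F(x)$, and it is infinite when $\rho_F(x)>0$.

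For disjoint locally finite sets $A,B$ not containing $\eta$, define
\[
\pi(\eta,A,B)=\sum_{r}p_r\,\one\{\text{the $r$-th nearest point to $\eta$ in $A\cup B$ exists and lies in $A$}\}.
\]
In units of $\la$, the family $\xi\cup\eta$ loses its member $\eta$ at rate $l_F$, and the family $\xi$ gains a member at $\eta$ with rate density $b_F$, where
\begin{align}
l_F(\eta,\xi)&=1-\E\,\pi(\eta,\xi,\Pi),\label{l}\\
b_F(\eta,\xi)&=\int dz\,d\zeta\;\bar F(x,\zeta\cup z)\;\E\,\pi\big(\eta,\xi,\Pi\cup(\zeta+\eta-z)\big).\label{b}
\end{align}
The dependence on $x$ is understood. In \eqref{b} the recruit comes with the other members of its former family. By Mecke's formula,
\begin{equation}\label{bweak}
\int\varphi(\eta)\,b_F(\eta,\xi)\,d\eta=\E\sum_{y\in\Pi}\varphi(y)\,\pi(y,\xi,\Pi\setminus y).
\end{equation}
The forward operator of the birth and death process with these rates is
\begin{align*}
(L_FG)(\xi)={}&\sum_{\eta\in\xi}b_F(\eta,\xi\setminus\eta)\,G(\xi\setminus\eta)+\int l_F(\eta,\xi)\,G(\xi\cup\eta)\,d\eta\\
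&-G(\xi)\Big[\int b_F(\eta,\xi)\,d\eta+\sum_{\eta\in\xi}l_F(\eta,\xi\setminus\eta)\Big],
\end{align*}
with $x$ and $v$ as parameters. We are led to the kinetic equation
\begin{equation}\label{kin}
(\pa_t+v\cdot\nabla_x)F=\la\,Q(F),\qquad Q(F)=L_FF .
\end{equation}
The initial datum is
\begin{equation}\label{init}
F_0(x,v,\{\eta\})=f_0(x,v)\,\theta(\eta),\qquad F_0=0\quad\text{for }|\xi|\neq1 .
\end{equation}
Here $\theta$ is any probability density on $\R^d$. It only fixes the origin of the microscopic coordinates in each family, and allows us to work with functions instead of measures. The candidate limit of $f_1^N(t)$ is $f(t)=f_{F(t)}$.

\section{Solving the kinetic equation}

By \eqref{bweak} and Lemma 1,
\begin{equation}\label{rates}
\int b_F(\eta,\xi)\,d\eta\le\kappa|\xi|,\qquad 0\le l_F\le1,\qquad\text{so that}\qquad \|L_FG\|_m\le C_m\|G\|_{m+1}.
\end{equation}
These bounds are uniform in $F$. We introduce the mean growth rate of a family and a truncated operator:
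\[
\gamma_F(x,\xi)=\int b_F(\eta,\xi)\,d\eta-\sum_{\eta\in\xi}l_F(\eta,\xi\setminus\eta),\qquad Q^M(F)=L_F\big(F\one_{|\xi|\le M}\big),\quad M\le\infty .
\]
The rates are not Lipschitz functions of $F$ near vacuum. Nevertheless $Q$ satisfies a global estimate.

\stat{Lemma 2}{For $F,G\ge0$ with finite norm $\|\cdot\|_1$ we have, with $C=C(d,k)$,
\begin{gather}
\int\bar F(x,\xi)\,\gamma_F(x,\xi)\,d\xi=0\quad\text{for a.e. }x,\label{cons}\\
\|Q^M(F)-Q^M(G)\|_0\le C\|F-G\|_1 .\label{lip}
\end{gather}}

\pf Let $H\ge0$ and fix $x$ with $0<\rho_H(x)<\infty$. Consider the configuration formed by the families of $\Pi_H$ and by an independent stationary point process $\Pi'$, possibly empty. Let $w(y,\xi)\ge0$ be a translation invariant function of a point $y$ of the configuration, a family $\xi$ of $\Pi_H$, and the configuration itself. Mecke's formula and stationarity give
\begin{equation}\label{mt}
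\int d\xi\,\bar H(x,\xi)\,\E^\xi\sum_y w(y,\xi)=\E\sum_{y\in[0,1]^d}\ \sum_{\xi}w(y,\xi),
\end{equation}
where $\E^\xi$ means that the family $\xi$ has been added to the configuration.

Take $H=F$ and $\Pi'=\emptyset$. We apply \eqref{mt} first to the probability that $y\notin\xi$ chooses its leader in $\xi$, and then to the probability that $y\in\xi$ chooses its leader outside $\xi$. In both cases the sum over $\xi$ is the probability that $y$ leaves its family. The two left-hand sides are thus equal, which is \eqref{cons}.

For \eqref{lip} it suffices to compare both $F$ and $G$ with $H=\min(F,G)$. Write
\[
Q^M(F)-Q^M(H)=L_F\big((F-H)\one_{|\xi|\le M}\big)+(L_F-L_H)\big(H\one_{|\xi|\le M}\big).
\]
The first term is controlled by \eqref{rates}. The norm $\|\cdot\|_0$ of the second is at most
\begin{equation}\label{ratediff}
2\int dx\,d\xi\;\bar H(x,\xi)\Big[\int|b_F-b_H|(\eta,\xi)\,d\eta+\sum_{\eta\in\xi}|l_F-l_H|(\eta,\xi\setminus\eta)\Big].
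\end{equation}
Realize $\Pi_F$ as $\Pi_H\cup\Pi'$, where $\Pi'$ is an independent copy of $\Pi_{F-H}$ and has density $\rho'=\rho_{F-H}(x)$. Let $q(y,\xi)$ be the probability that $y$ chooses its leader in $\xi$. Let $q_0(y,\xi)$ be the same probability after $\Pi'$ has been removed, with $q_0=0$ for $y\in\Pi'$. Put $w=|q-q_0|$. By \eqref{l} and \eqref{bweak}, the bracket in \eqref{ratediff} is at most $\E^\xi\sum_yw(y,\xi)$.

Now $\sum_\xi w(y,\xi)\le1$ for $y\in\Pi'$. For $y\in\Pi_H$ this sum is at most $2$, and it vanishes unless one of the $k$ nearest neighbors of $y$ lies in $\Pi'$. By Lemma 1 and stationarity, such points $y$ have density at most $\kappa\rho'$. Hence \eqref{mt} bounds \eqref{ratediff} by $2(1+2\kappa)\int\rho'dx\le2(1+2\kappa)\|F-H\|_1$. \qed

From \eqref{rates}, \eqref{lip} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{holder}
\|Q(F)-Q(G)\|_1\le C\,\|F-G\|_1^{1/2}\big(\|F\|_3+\|G\|_3\big)^{1/2}.
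\end{equation}
By a solution of \eqref{kin} we mean a nonnegative $F\in C([0,\infty);L^1)$ such that
\[
F(t)=S(t)F_0+\la\int_0^tS(t-\tau)\,Q(F(\tau))\,d\tau
\]
and such that, on each bounded time interval, $\int e^{\alpha|\xi|}F(t)\,da$ is bounded for some $\alpha>0$. A solution is then continuous in time in all the norms $\|\cdot\|_m$.

\stat{Proposition 1}{The problem \eqref{kin}--\eqref{init} has a unique solution. Both $F(t)$ and $f(t)$ are probability densities, and
\begin{equation}\label{expmom}
\int e^{\alpha(t)|\xi|}F(t)\,da\le e,\qquad\alpha(t)=e^{-2\kappa\la t}.
\end{equation}}

\pf Let $M<\infty$. On the cone of nonnegative functions supported in $|\xi|\le M+1$, the map $Q^M$ is globally Lipschitz in $L^1$ by \eqref{lip}. Moreover $Q^M(F)+(\kappa+1)MF$ belongs to this cone. Picard iteration, after adding $\la(\kappa+1)MF$ to both sides of the equation, gives a global solution $F^M\ge0$ with $Q^M$ in place of $Q$. Its mass is one. By \eqref{rates},
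\[
\frac d{dt}\int e^{\alpha|\xi|}F^M\,da\le\big(\alpha'+\kappa\la(e^\alpha-1)\big)\int|\xi|e^{\alpha|\xi|}F^M\,da\le0,
\]
since $e^\alpha-1\le2\alpha$ for $\alpha\le1$. Thus $F^M$ satisfies \eqref{expmom}.

Fix $T$ and $M'>M$, and put $u(t)=\|F^M(t)-F^{M'}(t)\|_0\le2$. Splitting at $|\xi|=2\alpha(T)^{-1}\log(8/u)$ gives $\|F^M-F^{M'}\|_1\le C_T\,u\log(8/u)$. Therefore, for $t\le T$,
\[
u(t)\le C_T\,e^{-\alpha(T)M/2}+C_T\int_0^tu\log(8/u)\,d\tau .
\]
By Osgood's lemma $F^M$ is a Cauchy sequence in $C([0,T];L^1)$. The bound \eqref{expmom} gives convergence in every norm $\|\cdot\|_m$, and the limit is a solution by \eqref{lip}. The same inequality without its first term proves uniqueness. Finally $\frac d{dt}\int f=\la\int\bar F\gamma_F\,dx\,d\xi=0$ by \eqref{cons}. \qed

\section{Estimates of the error term}

For two laws of random finite subsets of $\R^{2d}$, with finite mean cardinality, set
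\[
\D(\mu,\mu')=\inf\E\,|Z\,\triangle\,Z'|,
\]
the infimum being taken over all couplings of $Z\sim\mu$ and $Z'\sim\mu'$. This distance is invariant under the free flow.

\stat{Lemma 3}{$\D(\mu P_t,\mu'P_t)\le e^{2\kappa\la t}\,\D(\mu,\mu')$.}

\pf Start from any coupling and match the particles of $Z\cap Z'$. Two matched particles use the same clock and the same ranks, and they stay matched until their velocities differ. Let $n(t)$ be the total number of unmatched particles. At a ring, a matched pair can separate only if, in one of the two systems, one of its $k$ nearest neighbors is unmatched. By Lemma 1 at most $\kappa n(t)$ pairs are in this situation. A separation increases $n$ by $2$, so $\E n(t)\le\E n(0)+2\kappa\la\int_0^t\E n(\tau)\,d\tau$. \qed

Given $F\ge0$, take a Poisson process of families with intensity $NF(a)\,da$. We denote by $\mu_N[F]$ the law of the resulting set of particles $(x+\eps\eta,v)$. The free flow sends $\mu_N[F]$ to $\mu_N[S(t)F]$, and
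\begin{equation}\label{mulip}
\D(\mu_N[F],\mu_N[G])\le N\|F-G\|_1 .
\end{equation}

We want to compute $\mu_N[G]P_h$ for small $h$, and it will be enough to do so for special $G$. Say that $G\ge0$ is \emph{regular} if it is continuous on each sector $|\xi|=n$ and if, for some $M$,
\[
G(x,v,\xi\cup\eta)\le M\,G(x,v,\xi),
\]
and $G=0$ unless $|x|,|v|,|\xi|\le M$ and $\xi\subset B(0,M)$. Regular functions form a convex cone, invariant under $S(t)$.

This cone is dense among the nonnegative functions in the norm $\|\cdot\|_3$. Indeed, let $G_1\ge0$ be continuous, with compact support and $|\xi|\le n$ on the support. Take continuous, compactly supported cutoffs $\chi_0,\chi_1$ with values in $[0,1]$, equal to one on large balls. Then
\[
G_1+\delta\,\one_{|\xi|\le n}\,\chi_0(x,v)\prod_{\eta\in\xi}\chi_1(\eta)
\]
is regular for every $\delta>0$.

In the rest of this section $G$ is regular and fixed. Constants may depend on $G$ and $\la$, but not on $N$ or $h$. We assume $\int|\xi|G\,da>0$, since otherwise there are no particles. Define
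\[
c(\eta|a)=\frac{G(x,v,\xi\cup\eta)}{G(a)}\quad\text{if }G(a)>0,\qquad c(\eta|a)=0\quad\text{otherwise}.
\]
Then $c\le M\one_{|\eta|\le M}$ and $G(a)c(\eta|a)=G(x,v,\xi\cup\eta)$. We modify the evolution on $[0,h]$ in three steps, and bound the expected number $E^i$ of particles which are altered at step $i$.

\subsection{Active and passive particles}

Call a particle \emph{active} if its clock rings in $[0,h]$, and \emph{passive} otherwise. In the first modification each active particle jumps only at its first ring, and it chooses its leader among the passive particles only. If the chosen rank does not exist the particle is deleted. This requires fewer than $k$ passive particles in total, and affects $o(N)$ particles on average.

Apart from this, a particle is altered only if it rings twice, or if another active particle is among its $k$ nearest neighbors at its first ring. The first event concerns $O(h^2)N$ particles on average. For the second, note that adding a ring of $i$ at time $s$ changes neither the configuration before $s$ nor the set of the other active particles. By Mecke's formula for the clocks and Lemma 1, the expected number of particles concerned is at most $\la h\kappa\,\E[\text{number of active particles}]$. Hence
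\begin{equation}\label{E1}
E^1\le Ch^2N+o(N).
\end{equation}

\subsection{The active particles given the passive ones}

Remove the active members from each family, keeping the family even if it becomes empty. The remaining families form a Poisson process $\Omega$ of intensity $NG_h$, where
\begin{equation}\label{Gh}
\begin{split}
G_h(a)&=e^{-\la h|\xi|}\int G(x,v,\xi\cup\zeta)\,(1-e^{-\la h})^{|\zeta|}\,d\zeta\\
&=G(a)\Big[1-\la h|\xi|+\la h\int c(\eta|a)\,d\eta+O(h^2)\Big].
\end{split}
\end{equation}
The expansion is uniform in $a$, by regularity.

Record each active member by its offset $\eta$ and its first ring time $s$. Given $\Omega$, the sets of pairs $(\eta,s)$ attached to the different $a\in\Omega$ are independent. The set attached to $a$ is a single pair with probability density $\la c(\eta|a)(1+O(h))$. Its expected cardinality on the event that it has at least two elements is $O(h^2)$. Both statements also hold for a Poisson process on $\R^d\times[0,h]$ of intensity $\la c(\eta|a)\,d\eta\,ds$.

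The second modification replaces these sets by independent Poisson processes of this kind, without changing $\Omega$. The coupling alters $O(h^2)$ particles per family on average. Since the active particles no longer see each other, no other particle is affected, and
\begin{equation}\label{E2}
E^2\le Ch^2N .
\end{equation}

\subsection{Averaging along the free flight}

Every active particle now joins a family of $\Omega$, possibly its own, and then moves with it. Fix $a=(x,v,\xi)\in\Omega$ and $\eta\in\R^d$. For $a'=(x',v',\xi')\in\Omega$ put
\begin{gather*}
y_s(a')=\frac{x'-x+s(v'-v)}{\eps},\\
\Pi_s=\bigcup_{a'\ne a}\big(y_s(a')+\xi'\big),\qquad C_s=\sum_{a'\in\Omega}c\big(\eta-y_s(a')\,\big|\,a'\big).
\end{gather*}
The last sum includes $a'=a$. An active particle of $a'$ with offset $\eta'$ has offset $\eta'+y_s(a')$ relative to $a$ at time $s$. By the marking and mapping theorems, given $\Omega$, the offsets of the particles which join the different families form independent Poisson processes. For the family $a$ the intensity is $h\beta_{N,h}(\eta|a)\,d\eta$, where
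\[
\beta_{N,h}(\eta|a)=\frac\la h\int_0^hC_s\,\pi(\eta,\xi,\Pi_s)\,ds .
\]
The third modification replaces this random function by
\[
\beta(\eta|a)=\la\big[c(\eta|a)\,(1-l_G(\eta,\xi))+b_G(\eta,\xi)\big].
\]
By Mecke's formula,
\[
E^3\le hN\,I(N,h),\qquad I(N,h)=\int G_h(a)\,\E\,|\beta_{N,h}-\beta|(\eta|a)\,d\eta\,da ,
\]
where from now on $a$ is a deterministic family added to $\Omega$. We claim that
\begin{equation}\label{E3}
\lim_{h\to0}\ \limsup_{N\to\infty}I(N,h)=0 .
\end{equation}
It suffices to prove that $I\to0$ along any sequence such that $h\to0$ and $\eps/h\to0$.

There are no more arrivals than active particles, so that
\[
\int G_h\,\E\beta_{N,h}\,d\eta\,da\le\la\int G_h\,c\,d\eta\,da\longrightarrow\la\int|\xi|G\,da .
\]
On the other hand, by \eqref{cons},
\[
\int G_h\,\beta\,d\eta\,da\longrightarrow\int G\,\beta\,d\eta\,da=\la\int G\,(|\xi|+\gamma_G)\,da=\la\int|\xi|G\,da .
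\]
We use the identity $|\beta_{N,h}-\beta|=2(\beta-\beta_{N,h})_++\beta_{N,h}-\beta$ and dominated convergence. It remains to show that
\begin{equation}\label{lower}
\E\,(\beta-\beta_{N,h})_+(\eta|a)\to0\qquad\text{for a.e. $(a,\eta)$ with }G(a)>0 .
\end{equation}
If $\xi=\emptyset$ then $\beta=0$. We may therefore assume $\xi\ne\emptyset$, and then $\rho_G(x)>0$ by continuity.

Fix $R>0$. Let $\pi_R(\eta,A,B)$ be equal to $\pi(\eta,A,B)$ if $A\cup B$ has at least $k$ points within distance $R$ of $\eta$, and to zero otherwise. Set
\[
Y_s=\min(C_s,R)\,\pi_R(\eta,\xi,\Pi_s).
\]
Then $0\le Y_s\le R$ and $\beta_{N,h}\ge\frac\la h\int_0^hY_s\,ds$. Moreover $Y_s$ depends only on the families with $|y_s(a')|\le R':=|\eta|+R+M$.

We first compute the mean of $Y_s$. Since $N\eps^d=1$, the points $(y_s(a'),v',\xi')$ with $a'\ne a$ form a Poisson process of intensity
\[
G_h\big(x+\eps y+s(v-v'),v',\xi'\big)\,dy\,dv'\,d\xi' .
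\]
On $\{|y|\le R'\}$ this converges in total variation, uniformly in $s\le h$, to the intensity $G(x,v',\xi')\,dy\,dv'\,d\xi'$. The two processes can thus be coupled so as to coincide there with probability tending to one. Also $c$ is continuous where $G>0$. It follows that $\E Y_s\to\E Y$ uniformly in $s\le h$, where
\[
Y=\min(C_*,R)\,\pi_R(\eta,\xi,\Pi),\qquad C_*=c(\eta|a)+\sum_{(y,v',\xi')}c(\eta-y\,|\,x,v',\xi').
\]
The sum runs over the limiting process, whose families form $\Pi=\Pi_G(x)$. As $\Pi$ is infinite, monotone convergence and Mecke's formula give
\begin{equation}\label{mean}
\lim_{R\to\infty}\la\,\E Y=\la\,\E\big[C_*\,\pi(\eta,\xi,\Pi)\big]=\beta(\eta|a).
\end{equation}

We next estimate the variance. A family which is relevant to both $Y_s$ and $Y_{s'}$ satisfies $|y_s(a')|\le R'$ and $|v'-v|\le2R'\eps/|s-s'|$. The expected number of these families is at most $C_{R'}(\eps/|s-s'|)^d$. Deleting them makes $Y_s$ and $Y_{s'}$ independent. Hence
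\[
|\mathrm{Cov}(Y_s,Y_{s'})|\le C_{R'}\min\big(1,\eps/|s-s'|\big).
\]
Since $\eps/h\to0$, we conclude that $\frac1h\int_0^hY_s\,ds\to\E Y$ in mean square. Letting $R\to\infty$ and using \eqref{mean}, we obtain \eqref{lower} and hence \eqref{E3}.

After the three modifications, each $a\in\Omega$ receives independently a Poisson set of new members with the deterministic intensity $h\beta(\cdot|a)$. The configuration at time $h$ has therefore the law $\mu_N[S(h)\hat G_h]$, where $\hat G_h\ge0$ does not depend on $N$. The integral $\int\beta\,d\eta$ is bounded on the support of $G$. So, up to $O(h^2)$ in $\|\cdot\|_1$,
\[
\hat G_h(\xi)=G_h(\xi)+h\sum_{\eta\in\xi}G(\xi\setminus\eta)\,\beta(\eta|\xi\setminus\eta)-h\,G(\xi)\int\beta(\eta|\xi)\,d\eta .
\]
We insert \eqref{Gh} and
\[
G(\xi)\beta(\eta|\xi)=\la\,G(\xi\cup\eta)\,(1-l_G(\eta,\xi))+\la\,G(\xi)\,b_G(\eta,\xi).
\]
The first order terms which contain neither $l_G$ nor $b_G$ cancel, and the others add up to $\la hQ(G)$. Together with \eqref{E1}, \eqref{E2} and \eqref{E3}, this proves:

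\stat{Proposition 2}{Let $G$ be regular. As $h\to0$, we have $\|\hat G_h-G-\la hQ(G)\|_1=O(h^2)$ and
\[
\limsup_{N\to\infty}\frac1N\,\D\big(\mu_N[G]P_h,\ \mu_N[S(h)\hat G_h]\big)=o(h).
\]}

\section{Convergence}

We can now prove our main result.

\stat{Theorem 1}{Let $d$, $k$, $(p_r)$, $\la$ and the probability density $f_0$ be arbitrary. Let $F$ be the solution of \eqref{kin}--\eqref{init} and $f(t)=\int|\xi|F(t)\,d\xi$. Then, for every $T>0$,
\begin{equation}\label{main1}
\lim_{N\to\infty}\ \sup_{t\le T}\ \frac1N\,\D\big(W^N(t),\mu_N[F(t)]\big)=0 ,
\end{equation}
and for every $j\ge1$,
\begin{equation}\label{main2}
\lim_{N\to\infty}\ \sup_{t\le T}\ \big\|f^N_j(t)-f(t)^{\otimes j}\big\|_{TV}=0 .
\end{equation}}

\stat{Remark}{By \eqref{main1}, all but $o(N)$ particles coincide exactly with those of a Poisson gas of families. This describes the system down to the interparticle distance, where it is not a gas of independent particles. By \eqref{main2}, $f$ does not depend on $\theta$. The proof gives no rate of convergence.}

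\pf We first iterate Proposition 2 along an approximate solution, and then pass from \eqref{main1} to the marginals.

\subsection{Iteration}

Fix $\sigma>0$. The path $\tilde F(t)=S(-t)F(t)$ is continuous in $\|\cdot\|_3$. By \eqref{holder} it is continuously differentiable in $\|\cdot\|_1$. Choose a fine partition of $[0,T]$, and then regular functions very close in $\|\cdot\|_3$ to the values of $\tilde F$ at the nodes. Let $\tilde G$ be their piecewise linear interpolation and $G(t)=S(t)\tilde G(t)$. Each $G(t)$ is regular. By \eqref{holder} the choices can be made so that, for all $t$,
\begin{equation}\label{approx}
\|G(t)-F(t)\|_1\le\sigma,\qquad\|S(t)\tilde G'(t)-\la Q(G(t))\|_1\le\sigma ,
\end{equation}
where $\tilde G'$ is the right derivative. Put
\[
\delta_N(t)=\frac1N\,\D\big(W^N(t),\mu_N[G(t)]\big),\qquad\delta(t)=\limsup_{N\to\infty}\delta_N(t).
\]
The functions $\delta_N$ are Lipschitz, uniformly in $N$. Indeed, in a time $h$ at most $\la hN$ particles on average deviate from the free flow, while $\|G(t+h)-S(h)G(t)\|_1\le Ch$ and \eqref{mulip} applies.

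The law $\mu_N[F_0]$ is that of a Poisson process whose intensity is $N$ times the convolution in $x$ of $f_0$ with $\eps^{-d}\theta(\cdot/\eps)$. This convolution tends to $f_0$ in $L^1$, and a Poisson variable of mean $N$ differs from $N$ by $O(\sqrt N)$ on average. Hence $\delta(0)\le\sigma$.

For fixed $t<T$ and small $h>0$ we have $G(t+h)=S(h)\big[G(t)+hS(t)\tilde G'(t)\big]$. Lemma 3, Proposition 2 applied to $G(t)$, \eqref{mulip} and \eqref{approx} then yield
\[
\delta(t+h)\le e^{2\kappa\la h}\,\delta(t)+\sigma h+o(h).
\]
As $\delta$ is Lipschitz, $\delta'\le2\kappa\la\delta+\sigma$ almost everywhere, and so $\delta(t)\le\sigma(1+T)e^{2\kappa\la T}$. By equicontinuity the same bound holds for $\limsup_N\sup_t\delta_N(t)$. Replacing $G$ by $F$ costs at most $\sigma$. Since $\sigma$ is arbitrary, \eqref{main1} follows.

\subsection{Marginals}

For a random finite set $Z$, let $\nu_j(Z)$ be $N^{-j}$ times the expected counting measure of the ordered $j$-tuples of distinct elements of $Z$. Couple $Z\sim W^N(t)$ and $Z'\sim\mu_N[F(t)]$ so that $\E|Z\triangle Z'|=o(N)$. By symmetry, $\nu_j(Z)=(1+O(1/N))f^N_j(t)$.

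In $\nu_j(Z')$, the tuples with two members in the same family have total mass $O(1/N)$, by \eqref{expmom}. By Mecke's formula the other tuples contribute exactly $(f^\eps)^{\otimes j}$, where
\[
f^\eps(x,v)=\int\sum_{\eta\in\xi}F(t,x-\eps\eta,v,\xi)\,d\xi .
\]
Translations are continuous in $L^1$, so $f^\eps\to f(t)$ in $L^1$ by dominated convergence. This is uniform in $t\le T$, because $\{F(t):t\le T\}$ is compact in $\|\cdot\|_1$.

Finally, $\nu_j(Z\cap Z')$ is dominated by both $\nu_j(Z)$ and $\nu_j(Z')$, and the three masses tend to one. Hence $\nu_j(Z)-\nu_j(Z')\to0$ in total variation, uniformly in $t\le T$. This is \eqref{main2}. \qed

\section{Failure of molecular chaos}

Multiplying \eqref{kin} by $|\xi|$ and integrating, we find
\begin{equation}\label{feq}
(\pa_t+v\cdot\nabla_x)f=\la J,\qquad J=\int F\,\gamma_F\,d\xi .
\end{equation}
If all families were singletons then $J$ would vanish, by \eqref{cons}. This is the free transport of \cite{BD2}. However, the members of a tight family tend to copy each other, so they are protected while they keep recruiting. The tightness of a family depends on the densities it has crossed, and hence on its velocity. We now compute this effect at the lowest order in $\la$.

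Let $\omega_d$ be the volume of the unit ball, and for $i=0,1$ set
\[
K_i(y)=\sum_{n\ge0}p_{n+1+i}\,e^{-\omega_d|y|^d}\,\frac{(\omega_d|y|^d)^n}{n!}.
\]
Then $\int K_0=1$, $\int K_1=1-p_1$ and $K_0(0)=p_1$. In a Poisson process of unit density, a singleton at the origin recruits at $\eta$ with rate density $K_0(\eta)$. By \eqref{l} and \eqref{bweak}, the pair $\{0,\eta\}$ has the growth rate
\[
\gamma(\eta)=2\int_{|y|<|y-\eta|}K_0(y)\,dy+2\int_{|y|>|y-\eta|}K_1(y)\,dy-2\big(1-K_0(\eta)\big).
\]
This function is bounded and continuous for $\eta\ne0$. It tends to $p_1$ as $\eta\to0$, and to $0$ as $|\eta|\to\infty$. The mean growth rate, at density one, of a pair formed at density $u$ is
\[
\Gamma(u)=\int K_0(z)\,\gamma(u^{-1/d}z)\,dz .
\]
Thus $\Gamma$ is bounded and continuous, with
\begin{equation}\label{Gamma}
\Gamma(0^+)=0,\qquad\Gamma(+\infty)=p_1 .
\end{equation}
For $d=k=1$, for instance, $\gamma(\eta)=2e^{-2|\eta|}-e^{-|\eta|}$ and $\Gamma(u)=2u^2/((u+1)(2u+1))$.

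Let $f^0(t)=S(t)f_0$, with spatial density $\rho^0$. Where $f^0>0$, define
\[
m(t,x,v)=\int_0^t\Gamma\Big(\frac{\rho^0(\tau,x-(t-\tau)v)}{\rho^0(t,x)}\Big)\,d\tau,\qquad\bar m(t,x)=\frac1{\rho^0(t,x)}\int f^0m\,dv .
\]

\stat{Theorem 2}{(i) For every $f_0$ and every $t$ we have, in $L^1$ as $\la\to0$,
\begin{equation}\label{expansion}
f(t)=f^0(t)+\la^2\int_0^tS(t-\tau)\big[f^0\,(m-\bar m)\big](\tau)\,d\tau+o(\la^2).
\end{equation}
(ii) Assume $p_1>0$. For every $\la>0$ there is a Gaussian $f_0$ for which $f$ is not the solution of the free transport equation. Moreover the maps $U_t:f_0\mapsto f(t)$ do not form a semigroup.}

\stat{Remark}{The last statement means that no autonomous, uniquely solvable equation for $f$ alone can describe the limit for all initial densities. In \eqref{expansion} the dependence on the past is explicit.}

\pf (i) Let $g=\int_{|\xi|=1}F\,d\xi$ and $A=\int_{|\xi|\ge2}F\gamma_F\,d\xi$. By stationarity, the growth rate of a singleton depends only on $(t,x)$. We can eliminate it by means of \eqref{cons}, obtaining
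\begin{equation}\label{J}
J=A-\frac{g}{\int g\,dv}\int A\,dv\qquad(0/0=0).
\end{equation}
Put $F^0(t)=S(t)F_0$. By \eqref{rates} and \eqref{expmom}, for $\la t\le1$ we have $\|F(t)-F^0(t)\|_1\le C\la t$, with $C=C(d,k)$. Since $|\gamma_F|\le(\kappa+1)|\xi|$ and $F^0$ is supported on singletons,
\begin{equation}\label{Jbound}
\|J(t)\|_{L^1}\le2\|A(t)\|_{L^1}\le C\la t .
\end{equation}
By \eqref{holder}, $(F-F^0)/\la$ converges in $\|\cdot\|_1$ to $F^1(t)=\int_0^tS(t-\tau)Q(F^0(\tau))\,d\tau$. This function vanishes for $|\xi|\ge3$. Since $\Pi_{F^0}$ is a Poisson process, on pairs it equals
\begin{equation}\label{pairs}
F^1(t,x,v,\{\eta_1,\eta_2\})=f^0(t,x,v)\,[\theta(\eta_1)+\theta(\eta_2)]\int_0^t\rho_\tau\,K_0\big(\rho_\tau^{1/d}(\eta_2-\eta_1)\big)\,d\tau ,
\end{equation}
where $\rho_\tau=\rho^0(\tau,x-(t-\tau)v)$.

Fix $t$. Any sequence $\la\to0$ has a subsequence along which $\int|\xi|\,|F-F^0|\,dv\,d\xi\to0$ for a.e.\ $x$. At such a point, if $\rho^0(x)>0$, we claim that $\gamma_F(x,\xi)\to\gamma_{F^0}(x,\xi)$.

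Indeed, by \eqref{bweak}, $\gamma_F(x,\xi)$ is the expectation of a function of $\Pi$ which is bounded by $(\kappa+1)|\xi|$. Suppose that each cone of Lemma 1, with apex at any point of $\xi$, contains $k$ points of $\Pi$ within distance $R$ of the apex. Then only the points within distance $R$ of $\xi$ can choose a leader in $\xi$, and the function depends only on the restriction of $\Pi$ to a fixed bounded set. For $\Pi_{F^0}$ this event has probability close to one when $R$ is large. On a bounded set, $\Pi_F$ and $\Pi_{F^0}$ can be coupled so as to coincide with probability tending to one. The claim follows.

By scaling, $\gamma_{F^0}(x,\{\eta_1,\eta_2\})=\gamma(\rho^0(t,x)^{1/d}(\eta_2-\eta_1))$. Dominated convergence and \eqref{pairs} give
\[
\frac A\la\longrightarrow\int_{|\xi|=2}F^1\,\gamma_{F^0}\,d\xi=f^0m\qquad\text{in }L^1 .
\]
Moreover $g/\int g\,dv\to f^0/\rho^0$ in $L^1(dv)$ at the points $x$ considered above. Hence $J/\la\to f^0(m-\bar m)$ in $L^1$, by \eqref{J}. The limit does not depend on the subsequence. We integrate \eqref{feq} in time, using \eqref{Jbound} for domination, and obtain \eqref{expansion}.

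(ii) Let $f_0$ be the standard Gaussian, so that $\rho^0(t,\cdot)$ is the centered Gaussian of variance $1+t^2$. Fix $t>0$. For each $x$, \eqref{Gamma} gives $m(t,x,v)\to0$ as $|v|\to\infty$. On the other hand, for $v=x/t$ and $\tau<t$, the argument of $\Gamma$ in the definition of $m$ is
\[
\Big(\frac{1+t^2}{1+\tau^2}\Big)^{d/2}\exp\Big[\frac{|x|^2}{2t^2}\Big(\frac{t^2}{1+t^2}-\frac{\tau^2}{1+\tau^2}\Big)\Big],
\]
which diverges as $|x|\to\infty$. Therefore $m(t,x,x/t)\to tp_1>0$.

For all large $|x|$ the continuous function $m(t,x,\cdot)$ is thus not constant, and $f^0(m-\bar m)(t)\ne0$ in $L^1$. As this holds for every $t>0$, the coefficient of $\la^2$ in \eqref{expansion} is nonzero at some time. Hence $f\ne f^0$ for small $\la$. Finally, if $F$ solves \eqref{kin} with rate $\la$, then $c^{-d}F(ct,x,v/c,\xi)$ solves it with rate $c\la$. This gives a Gaussian example for every rate.

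By \eqref{Jbound}, $\|U_hf_0-S(h)f_0\|_{L^1}\le C\la^2h^2$ for $\la h\le1$, uniformly in $f_0$. Suppose that $U_t$ is a semigroup. Since $S(h)$ is an isometry, a telescopic sum gives $\|U_tf_0-S(t)f_0\|_{L^1}\le C\la^2t^2/n$ for all large $n$. Thus $U_t=S(t)$, a contradiction. \qed

\section{Fast jumps}

For $\la$ equal to a suitable multiple of $N^{2/d}$, the factorization assumption leads in \cite{BD2} to the equation
\begin{equation}\label{BD}
\pa_tf+v\cdot\nabla_xf=\rho^{-2/d}\Big(\Delta_xf-\frac f\rho\,\Delta_x\rho\Big).
\end{equation}
We test it for $k=1$ on the unit torus, where explicit solutions are available. In this section the initial positions $y_1,\dots,y_N$ are independent and uniform, $N\ge2$, and ties are broken arbitrarily.

\stat{Theorem 3}{Let $k=1$. There is $C=C(d)$ such that, outside an event of probability at most $CN^{-1/2}$ which depends only on the initial positions, the following holds. Take any initial velocities with $|v_i|\le V$ and any locally finite sequence of distinct ring times. Then at every time $t$ each moving particle lies within distance
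\[
C\big(Vt+N^{-1/d}\log N\big)
\]
of the initial position of a particle which was moving at time zero.}

\stat{Remark}{Let $d\ge2$ and let $x^1$ be the first coordinate of $x$. Let $g(t,x^1)$ solve the periodic heat equation, with a smooth nonzero datum $0\le g_0\le1$ supported in $[0,\frac14]$. Then
\[
f=(1-g)\,\delta_0(v)+g\,\delta_{e_2}(v)
\]
solves \eqref{BD} with $\rho\equiv1$, and $g>0$ everywhere for $t>0$. Now start the particles independently with law $f(0)$, and let the rate $\la_N$ be arbitrary. By Theorem 3, with probability tending to one, no particle with $x^1\in[\frac12,\frac34]$ has velocity $e_2$ before time $1/(8C)$. Thus no choice of $\la_N$ gives convergence to this solution of \eqref{BD}. The example is smooth in $x$ and has two velocities. We do not determine the limit for $\la_N\to\infty$. In particular we leave this regime open for $k\ge2$, and for data with a density in $v$.}

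\pf We first prove an estimate on the initial positions, and then apply it to the dynamics.

\subsection{Chains}

A \emph{chain} is a sequence $z_0,\dots,z_n$ of distinct initial positions, with $n\ge1$. Let $\ell_i$ be the distance between $z_{i-1}$ and $z_i$. Let $D_i$ be the distance from $z_i$ to the nearest other initial position. We show that, outside an event of probability at most $CN^{-1/2}$, all chains satisfy
\begin{equation}\label{chain}
\sum_{i=1}^n\ell_i\le C\sum_{i=1}^n(\ell_i-D_i)+C\eps\log N .
\end{equation}
A Poisson process of intensity $N$ has exactly $N$ points with probability of order $N^{-1/2}$. It is therefore enough to prove \eqref{chain} for this process, with exceptional probability $C/N$. We measure lengths in units of $\eps$, so that the intensity is one.

We have $D_i\le\ell_i$, and also $D_i\le\ell_{i+1}$ for $i<n$. Hence, for $\alpha,B>0$,
\[
X:=\alpha\sum_i\ell_i-(2\alpha+B)\sum_i(\ell_i-D_i)\le\sum_i(2\alpha D_i-\alpha\ell_i)-B\sum_{i<n}(\ell_i-\ell_{i+1})_+ .
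\]
We estimate the expected sum of $e^X$ over all chains by Mecke's formula, adding $z_0,\dots,z_n$ to the process. Let $u_1,\dots,u_n\ge0$ be integers. If $D_i\ge u_i$ for all $i$, then the open balls $B(z_i,u_i/2)$ are disjoint and contain no other point. This has probability at most $\exp(-c\sum_iu_i)$, with $c=d^{-d/2}$. Choosing $\alpha=c/4$, we get
\[
\E\,e^{2\alpha\sum_iD_i}\le\Big(\sum_{u\ge0}e^{2\alpha(u+1)-cu}\Big)^n=C_1^n .
\]
Integrating over $z_0,\dots,z_n$, we bound the contribution of the chains with $n$ steps by
\[
NC_2^n\,q_n(B),\qquad q_n(B)=\E\exp\Big(-B\sum_{i<n}(L_i-L_{i+1})_+\Big).
\]
Here the $L_i$ are independent with density proportional to $\ell^{d-1}e^{-\alpha\ell}$, and $C_2\ge1$ depends only on $d$.

As $B\to\infty$, $q_r(B)$ tends to the probability that $L_1\le\dots\le L_r$, which is $1/r!$. We can thus choose $r$, and then $B$, so that $q_r(B)\le(2C_2)^{-r}$. Splitting into blocks of length $r$ gives $q_n(B)\le q_r(B)^{\lfloor n/r\rfloor}$. The expected sum over all chains is therefore at most $CN$. By Markov's inequality, with probability at least $1-C/N$ every chain has $X\le2\log N$. This is \eqref{chain}.

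\subsection{Propagation}

Let $\tau_j$ be the first time at which particle $j$ has nonzero velocity. Let $j^*$ be its initial nearest neighbor, at distance $D(y_j)$. If $0<\tau_j<\infty$, we assign to $j$ a parent $i$ such that
\begin{equation}\label{parent}
\tau_i<\tau_j,\qquad\mathrm{dist}(y_i,y_j)-D(y_j)\le V(\tau_j-\tau_i).
\end{equation}
If $\tau_{j^*}<\tau_j$ we take $i=j^*$. Otherwise both $j$ and $j^*$ are still at their initial positions at time $\tau_j$, and we let $i$ be the particle which $j$ copies at that time. It is moving, and it lies within distance $D(y_j)$ of $y_j$. Since it has traveled at most $V(\tau_j-\tau_i)$, \eqref{parent} holds.

Following the parents backwards we reach a particle with $\tau=0$. This produces a chain which ends at $y_j$ and satisfies $\sum_i(\ell_i-D_i)\le V\tau_j$. By \eqref{chain} its length is at most $CV\tau_j+C\eps\log N$. Finally, at any time $t\ge\tau_j$ particle $j$ is within distance $Vt$ of $y_j$. \qed

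\end{document}
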